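\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{keywords}{Keywords}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The ascending chain condition for radical mixed difference ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a Noetherian ring with a flat endomorphism $\sigma$, for example an arbitrary difference field or the ring of integers. We prove that every finitely generated difference algebra over $A$ satisfies the ascending chain condition for radical mixed ideals. This answers a question of Hrushovski, and it implies that only finitely many minimal prime ideals of such an algebra are difference ideals. We also obtain a version for rings with further commuting operators, and we show that both assertions fail for ideals which are mixed with respect to two commuting endomorphisms.
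\begin{keywords}
difference algebra, mixed ideal, basis theorem, prime difference ideal
\end{keywords}
\end{abstract}

\section{Introduction}

All rings are commutative and have an identity. A \emph{difference ring}, or \emph{$\sigma$-ring}, is a ring $R$ with an endomorphism $\sigma$, which need not be injective or surjective. If $A$ is a $\sigma$-ring then $A\{y_1,\dots,y_d\}$ denotes the polynomial ring over $A$ in the variables $\sigma^i y_s$, where $i\ge 0$ and $1\le s\le d$, with the evident action of $\sigma$. An ideal $I$ is a \emph{$\sigma$-ideal} if $\sigma(I)\subseteq I$. The quotients of the rings $A\{y_1,\dots,y_d\}$ by $\sigma$-ideals are the \emph{finitely generated difference algebras} over $A$.

A $\sigma$-ideal $I$ is \emph{reflexive} if $\sigma^{-1}(I)=I$, and \emph{perfect} if it is an intersection of reflexive prime ideals. It is \emph{mixed}, or \emph{well-mixed}, if
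\begin{equation}\label{mixed}
ab\in I\quad\Longrightarrow\quad a\,\sigma(b)\in I .
\end{equation}
The radical mixed ideals are exactly the intersections of prime $\sigma$-ideals (Lemma \ref{radmix}). So perfect ideals describe solutions of difference equations in fields, and radical mixed ideals describe solutions in integral domains on which $\sigma$ may have a kernel.

Ritt and Raudenbush \cite{RR} proved the ascending chain condition for perfect ideals in finitely generated difference algebras over a field. Hrushovski \cite[Section 4.6]{Hru} asked whether it holds for radical mixed ideals. The affirmative answer has been stated as a conjecture and proved in special cases \cite{Wang17,Wang18,Wib}, which we recall in Section 5. We are not aware of an earlier proof in general. Our main result (Theorem \ref{main}) proves the conjecture over every difference field, and more generally over every Noetherian ring with a flat endomorphism.

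The idea of control at a finite stage is suggested by Tushev's work \cite{Tush} on group rings of groups of finite rank, where ideals of a non-Noetherian ring are controlled by finite sets in two ways. The first is to pass to the tower of residue fields of a prime ideal and to show that no new relations appear beyond a finite stage. In \cite[Theorems 3.1.4 and 3.2.1]{Tush}, which extend a theorem of Segal \cite{Seg}, this is done by Kummer theory. The second is to invert the nonzero elements of an infinitely generated subring over which the whole ring is finitely generated \cite[Proposition 4.1.1 and Theorem 4.1.5]{Tush}. Our proof has analogues of these two steps, but uses none of the results of \cite{Tush}.

In Section 3 we apply two eliminations to a prime $\sigma$-ideal $P$ of $R=A\{y_1,\dots,y_d\}$. The first gives Proposition \ref{tower}, which is classical in substance: it is the elimination used by Ritt and Raudenbush. It controls $P$ at those primes which contain none of the elements $h,\sigma h,\sigma^2h,\dots$, for a certain $h\notin P$. A reflexive prime contains either all of these elements or none of them. A non-reflexive prime may contain them from an arbitrarily late index on, and this is the difficulty of the problem. The second, over the subring $\sigma(R)$, is an elimination in the opposite direction which needs only one element to lie outside the prime (Proposition \ref{back}).

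In Section 4 we combine the two eliminations by a descending induction which starts at the first index where $\sigma^jh$ enters the prime. This proves a basis theorem when $\sigma$ is surjective on $A$ (Theorem \ref{basis}). The proof allows finitely many derivations, and finitely many further endomorphisms for which the primes are required to be reflexive. In Section 5 we deduce the main result. We also show that it fails for two non-reflexive directions (Proposition \ref{two}), and that the chain condition need not pass from an arbitrary $\sigma$-ring $A$ to $A\{y\}$ (Proposition \ref{base}). The ring $A$ in the last example is not Noetherian, so the following remains open.

\begin{question}
Let $A$ be a Noetherian ring with an endomorphism which is not flat. Does every finitely generated difference algebra over $A$ satisfy the ascending chain condition for radical mixed ideals?
\end{question}

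\section{Auxiliary results}

\subsection{Lemmas on difference ideals}

The first lemma is due to Hrushovski \cite{Hru}.

\begin{lemma}\label{radmix}
An ideal $I$ of a $\sigma$-ring $R$ is radical and mixed if and only if it is an intersection of prime $\sigma$-ideals.
\end{lemma}

\begin{proof}
Prime $\sigma$-ideals are radical and satisfy \eqref{mixed}, and both properties pass to intersections. Conversely, let $I$ be radical and mixed, and let $P$ be a prime ideal minimal over $I$. The ring $R_P/IR_P$ is reduced and has only one prime ideal, so $PR_P=IR_P$. Hence for each $a\in P$ there is $b\notin P$ with $ba\in I$. Then $b\sigma(a)\in I\subseteq P$, and so $\sigma(a)\in P$. Thus all the primes minimal over $I$ are $\sigma$-ideals, and their intersection is $I$.
\end{proof}

For the rest of this subsection, and in Subsection 3.2 and Section 4, rings carry in addition to $\sigma$ a finite set $\Delta$ of derivations and a finite set $T$ of endomorphisms. All these operators commute. If $\Delta\ne\emptyset$ then the rings are assumed to be $\mathbb Q$-algebras. The ring $A\{y_1,\dots,y_d\}$ then has the variables $\theta y_s$, where $\theta$ runs over the free commutative monoid on $\Delta\cup T\cup\{\sigma\}$. Hrushovski's question concerns the \emph{ordinary case} $\Delta=T=\emptyset$.

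We call a prime ideal $P$ of $R$ \emph{admissible} if it is mapped into itself by all the operators and $\tau^{-1}(P)=P$ for each $\tau\in T$. No reflexivity is required for $\sigma$. In the ordinary case the admissible primes are the prime $\sigma$-ideals. Since the operators commute, if $P$ is admissible then $\sigma^{-1}(P)$ is an admissible prime containing $P$.

For $S\subseteq R$ let $V(S)$ be the set of admissible primes which contain $S$. A \emph{basis} of an ideal $I$ is a finite set $F\subseteq I$ with $V(F)=V(I)$. We say that $R$ has the \emph{basis property} if every ideal of $R$ has a basis. An ideal is \emph{closed} if it is an intersection of admissible primes, the empty intersection being $R$.

\begin{lemma}\label{acc}
(i) A ring $R$ has the basis property if and only if it satisfies the ascending chain condition for closed ideals.

(ii) In this case every closed ideal is an intersection of finitely many admissible primes.
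\end{lemma}

\begin{proof}
(i) The map $I\mapsto V(I)$ is an inclusion-reversing bijection from the closed ideals to the sets of the form $V(S)$. Suppose that $R$ has the basis property, and let $I_1\subseteq I_2\subseteq\dots$ be closed ideals with union $I$. A basis of $I$ lies in some $I_n$. Then $V(I_m)=V(I)$ for all $m\ge n$, and the chain stabilises. Conversely, assume the chain condition and let $I$ be any ideal. Choose a finite set $F\subseteq I$ with $V(F)$ minimal. Then $V(F\cup\{a\})=V(F)$ for all $a\in I$, so $F$ is a basis of $I$.

(ii) Otherwise there is a maximal counterexample $I$. It is proper. It is not prime, because a closed ideal which is prime is admissible. Choose $a,b\notin I$ with $ab\in I$. Then $V(I)=V(I\cup\{a\})\cup V(I\cup\{b\})$, so $I$ is the intersection of two larger closed ideals. This contradicts the choice of $I$.
\end{proof}

The next lemma is the usual maximal counterexample argument of Raudenbush; compare \cite{RR}.

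\begin{lemma}\label{max}
Suppose that $R$ does not have the basis property. Then there is an ideal $P$ which is maximal among the ideals without a basis, and:

(i) for each $g\in R\setminus P$ there is a finite set $F_g\subseteq P$ with $V(F_g\cup\{g\})\subseteq V(P)$;

(ii) $P$ is an admissible prime.
\end{lemma}

\begin{proof}
A basis of the union of a chain of ideals lies in a member of the chain and is a basis of that member. So $P$ exists by Zorn's lemma. Since $\{1\}$ is a basis of $R$, we have $P\ne R$.

(i) The ideal $P+gR$ has a basis $\{p_i+gr_i\}$, where $p_i\in P$ and $r_i\in R$. Take $F_g=\{p_i\}$.

(ii) If $a,b\notin P$ and $ab\in P$ then $F_a\cup F_b\cup\{ab\}$ is a basis of $P$, which is impossible. So $P$ is prime. If $a\in P$ and $\omega a\notin P$ for some operator $\omega$, then $F_{\omega a}\cup\{a\}$ is a basis of $P$. If $a\notin P$ and $\tau a\in P$ for some $\tau\in T$, then $F_a\cup\{\tau a\}$ is a basis of $P$. Both are impossible, so $P$ is admissible.
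\end{proof}

\subsection{Ring-theoretic lemmas}

Let $B$ be a ring and let $P$ be a prime ideal of the polynomial ring $B[z]$. Let $L$ be the field of fractions of $B/(P\cap B)$, and let $\bar z$ be the image of $z$ in the field of fractions of $B[z]/P$. If $\bar z$ has finite degree $e$ over $L$, then a \emph{defining pair} for $P$ over $B$ is a pair $(f,h)$ in which $f\in P$ has degree $e$ in $z$ and leading coefficient $h\notin P$. Such a pair is obtained by clearing denominators in the minimal polynomial of $\bar z$. If $\bar z$ is transcendental over $L$, then the defining pair is $(0,1)$.

\begin{lemma}\label{pair}
Let $(f,h)$ be a defining pair for $P$ over $B$, and let $Q$ be a prime ideal of $B[z]$. If $P\cap B\subseteq Q$, $f\in Q$ and $h\notin Q$, then $P\subseteq Q$.
\end{lemma}

\begin{proof}
In the transcendental case $P=(P\cap B)B[z]$. In the algebraic case let $a\in P$. Division by $f$ gives $h^ma=fb+r$, where $m\ge0$, $b\in B[z]$ and $\deg r<e$. Since $r\in P$ and $\bar z$ has degree $e$, all the coefficients of $r$ lie in $P\cap B$. Hence $h^ma\in Q$, and so $a\in Q$.
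\end{proof}

The next lemma concerns the ordinary case. We use the going-down theorem for flat homomorphisms \cite[Theorem 9.5]{Mat}: if $C\to E$ is flat, $N$ is a prime of $E$, and $\mathfrak p$ is a prime of $C$ contained in the contraction of $N$, then some prime $N'\subseteq N$ contracts to $\mathfrak p$.

\begin{lemma}\label{lift}
Let $A$ be a Noetherian $\sigma$-ring such that $\sigma:A\to A$ is flat. Let $\tilde A$ be the direct limit of the $\sigma$-rings $A=A_0\to A_1\to\cdots$, where each $A_j$ is a copy of $A$ and each map is $\sigma$. Then:

(i) $\sigma$ is surjective on $\tilde A$, and $\tilde A$ has the basis property;

(ii) every prime $\sigma$-ideal of $R=A\{y_1,\dots,y_d\}$ is the contraction of a prime $\sigma$-ideal of $\tilde A\otimes_AR=\tilde A\{y_1,\dots,y_d\}$.
\end{lemma}

\begin{proof}
Write $\iota:A_j\to A_{j+1}$ for the transition map, and $\pi:A_{j+1}\to A_j$ for the identity map of the underlying ring. Then $\sigma=\pi\iota$ on $A_j$ and $\sigma=\iota\pi$ on $A_{j+1}$.

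(i) Surjectivity follows from $\iota(A_j)=\sigma(A_{j+1})$. Let $\mathfrak p$ be a prime $\sigma$-ideal of $A$. By going-down, the height of $\sigma^{-1}(\mathfrak p)$ is at most the height of $\mathfrak p$, which is finite. Since $\mathfrak p\subseteq\sigma^{-1}(\mathfrak p)$, we get $\sigma^{-1}(\mathfrak p)=\mathfrak p$.

Now let $P$ be a prime $\sigma$-ideal of $\tilde A$, and regard its contraction $\mathfrak p_j$ to $A_j$ as an ideal of $A$. Then $\mathfrak p_j=\sigma^{-1}(\mathfrak p_{j+1})=\mathfrak p_{j+1}$ for all $j$. Hence an inclusion between two prime $\sigma$-ideals of $\tilde A$ holds as soon as it holds between their contractions to $A_0$. So the image of a finite generating set of $\mathfrak p_0$ is a basis of $P$. By Lemma \ref{max}(ii), $\tilde A$ has the basis property.

(ii) Let $D$ be a $\sigma$-ring which is a domain, and let $u:A_j\to D$ be a homomorphism of $\sigma$-rings. We claim that $u$ extends along $\iota$ to a homomorphism of $\sigma$-rings $A_{j+1}\to D'$, where $D'$ is a domain containing $D$ as a $\sigma$-subring.

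Put $E=A_{j+1}\otimes_{A_j}D$, with $\sigma$ acting on both factors. The formula
\[
\rho(a\otimes b)=u(\pi a)\,\sigma(b)
\]
defines a ring homomorphism $\rho:E\to D$, because $u(\pi\iota c)=\sigma(uc)$ for $c\in A_j$. Moreover,
\[
\sigma(a\otimes b)=\iota\pi(a)\otimes\sigma(b)=1\otimes\rho(a\otimes b).
\]
So $\sigma$ annihilates the prime ideal $N=\ker\rho$. The ring $E$ is flat over $D$. By going-down, there is a prime $N'\subseteq N$ which contracts to the zero ideal of $D$. Since $\sigma(N')=0$, it is a $\sigma$-ideal, and $D'=E/N'$ proves the claim.

Given a prime $\sigma$-ideal $P$ of $R$, start with $D_0=R/P$ and apply the claim repeatedly. We obtain domains $D_0\subseteq D_1\subseteq\cdots$ and compatible homomorphisms of $\sigma$-rings $A_j\to D_j$. The kernel of the resulting map $\tilde A\otimes_AR\to\bigcup_jD_j$ is a prime $\sigma$-ideal whose contraction to $R$ is $P$.
\end{proof}

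\section{Control of prime ideals by finite sets}

\subsection{The tower of residue fields}

In this subsection $B$ is a ring with a finite set $\Delta$ of derivations and a finite set $\Sigma$ of endomorphisms, all commuting. Either set may be empty, and $B$ is a $\mathbb Q$-algebra if $\Delta\neq\emptyset$. Let $\Theta$ be the free commutative monoid on $\Delta\cup\Sigma$, let $\Sigma^*$ be the submonoid generated by $\Sigma$, and put
\[
S=B[\theta y_s\mid\theta\in\Theta,\ 1\le s\le d].
\]
The following proposition is a form of reduction by a characteristic set; see \cite{RR,Cohn70,Lev08}. We give the proof because we shall need it over rings $B$ which satisfy no finiteness condition.

\begin{proposition}\label{tower}
Let $P$ be a prime ideal of $S$ such that $\theta P\subseteq P$ for all $\theta\in\Theta$ and $\tau^{-1}(P)=P$ for all $\tau\in\Sigma$. Then there are a finite set $F\subseteq P$ and an element $h\in S\setminus P$ with the following property. Let $Q$ be a prime ideal of $S$ such that $\theta Q\subseteq Q$ for all $\theta\in\Theta$. If $F\cup(P\cap B)\subseteq Q$ and $\tau h\notin Q$ for all $\tau\in\Sigma^*$, then $P\subseteq Q$.
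\end{proposition}

\begin{proof}
Order the variables $\theta y_s$ by the total degree of $\theta$, then lexicographically by the exponents of $\theta$, and then by $s$. Each variable has finitely many predecessors. We have $u<\theta u$ for $\theta\ne1$, and $u<v$ implies $\theta u<\theta v$. Let $S_{<u}$ be the $B$-algebra generated by the variables smaller than $u$, and put $S_{\le u}=S_{<u}[u]$. Then $\theta S_{<u}\subseteq S_{<\theta u}$ and $\theta S_{\le u}\subseteq S_{\le\theta u}$.

Let $e(u)$ be the degree of the image of $u$ in $S/P$ over the field of fractions of $S_{<u}/(P\cap S_{<u})$, with $e(u)=\infty$ in the transcendental case. By a defining pair for $u$ we mean a defining pair for $P\cap S_{\le u}$ over $S_{<u}$.

Suppose that $e(u)<\infty$. Choose a defining pair $(f_u,h_u)$ for $u$ and put $g_u=\partial f_u/\partial u$. If $\Delta\ne\emptyset$ then $g_u$ has degree $e(u)-1$ in $u$ and leading coefficient $e(u)h_u\notin P$, so $g_u\notin P$. For $\theta\in\Theta$ there are two cases.

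(a) Let $\theta=\tau\in\Sigma^*$. Then $\tau f_u\in P$ is a polynomial of degree $e(u)$ in $\tau u$ over $S_{<\tau u}$, with leading coefficient $\tau h_u\notin P$. So $e(\tau u)\le e(u)$, and if equality holds then $(\tau f_u,\tau h_u)$ is a defining pair for $\tau u$.

(b) Let $\theta=\tau\delta$, where $\tau\in\Sigma^*$ and $\delta$ is a nonempty product of derivations. By the chain rule,
\[
\theta f_u\in(\tau g_u)\cdot\theta u+S_{<\theta u}.
\]
Here $\tau g_u\in S_{\le\tau u}\subseteq S_{<\theta u}$ and $\tau g_u\notin P$. So $e(\theta u)=1$, and $(\theta f_u,\tau g_u)$ is a defining pair for $\theta u$.

By Dickson's lemma, every set of tuples of non-negative integers of a fixed length has finitely many minimal elements in the componentwise order. For each $s$, apply this to the tuples formed by the exponents of $\theta$ and the number $e(\theta y_s)$, whenever the latter is finite. We obtain a finite set $U$ of variables with finite $e(u)$ such that every variable $v$ with $e(v)<\infty$ has the form $v=\theta u$, where $u\in U$ and $e(u)\le e(v)$. By (a) and (b), in fact $e(u)=e(v)$.

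Put $F=\{f_u\mid u\in U\}$. Put $h=\prod_{u\in U}h_u$ if $\Delta=\emptyset$, and $h=\prod_{u\in U}h_ug_u$ otherwise. Let $Q$ be as in the statement. By (a) and (b), every variable $v$ has a defining pair whose first entry lies in $Q$ and whose second entry does not. By Lemma \ref{pair}, the inclusion $P\cap S_{<v}\subseteq Q$ implies $P\cap S_{\le v}\subseteq Q$. Since $P\cap B\subseteq Q$, induction on $v$ gives $P\subseteq Q$.
\end{proof}

\subsection{Elimination over the image of $\sigma$}

We return to rings with the operators $\Delta\cup T\cup\{\sigma\}$. The next proposition imposes no condition on the elements $\sigma^ih$ with $i\ge1$.

\begin{proposition}\label{back}
Suppose that $\sigma(A)=A$, and let $P$ be an admissible prime of $R=A\{y_1,\dots,y_d\}$. Then there are a finite set $F\subseteq P$ and an element $h\in R\setminus P$ such that, for every $Q\in V(F)$ with $h\notin Q$,
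\begin{equation}\label{step}
\sigma^{-1}(P)\subseteq\sigma^{-1}(Q)\quad\Longrightarrow\quad P\subseteq Q .
\end{equation}
\end{proposition}

\begin{proof}
Put $B=\sigma(R)$. Since $\sigma(A)=A$, this is the $A$-algebra generated by the variables which involve $\sigma$. It is stable under $\Delta\cup T$, and $R$ is the polynomial ring over $B$ in the variables $\theta y_s$, where $\theta$ runs over the free commutative monoid on $\Delta\cup T$. Apply Proposition \ref{tower} to this ring $B$, with $\Sigma=T$, and let $F$ and $h$ be the result.

Let $Q\in V(F)$ satisfy $h\notin Q$ and $\sigma^{-1}(P)\subseteq\sigma^{-1}(Q)$. Then
\[
P\cap B=\sigma(\sigma^{-1}(P))\subseteq Q .
\]
Since $Q$ is admissible, $\tau h\notin Q$ for every product $\tau$ of elements of $T$. Hence $P\subseteq Q$.
\end{proof}

In the ordinary case $R=B[y_1,\dots,y_d]$. The proposition then reflects the fact that $R/(P\cap B)R$ becomes Noetherian when the nonzero elements of $B/(P\cap B)$ are inverted.

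\section{The basis theorem}

\subsection{Coefficient rings on which $\sigma$ is surjective}

\begin{theorem}\label{basis}
Let $A$ be a ring with commuting operators $\Delta\cup T\cup\{\sigma\}$ as in Subsection 2.1, and suppose that $\sigma(A)=A$. If $A$ has the basis property then so does $R=A\{y_1,\dots,y_d\}$.
\end{theorem}

\begin{proof}
Suppose not, and let $P$ be maximal among the ideals of $R$ without a basis. By Lemma \ref{max}, $P$ is an admissible prime, and for each $g\notin P$ we have a finite set $F_g\subseteq P$ as in that lemma. Let $F$ and $h$ be given by Proposition \ref{back}. We shall construct a basis of $P$.

\emph{Case 1: $\sigma^{-1}(P)\ne P$.} By the maximality of $P$, the ideal $\sigma^{-1}(P)$ has a basis $G$. Put
\[
E=F\cup F_h\cup\sigma(G)\subseteq P,
\]
and let $Q\in V(E)$. If $h\in Q$ then $P\subseteq Q$, by the choice of $F_h$. Suppose that $h\notin Q$. The admissible prime $\sigma^{-1}(Q)$ contains $G$, so it contains $\sigma^{-1}(P)$. Then $P\subseteq Q$ by \eqref{step}. Thus $E$ is a basis of $P$.

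\emph{Case 2: $\sigma^{-1}(P)=P$.} Now Proposition \ref{tower} applies with $B=A$ and $\Sigma=T\cup\{\sigma\}$. Let $F'\subseteq P$ and $h'\notin P$ be the result. Let $G$ be a basis of the ideal $P\cap A$ of $A$. Put $g=hh'\notin P$ and
\[
E=F\cup F'\cup F_g\cup G\subseteq P .
\]
Let $Q\in V(E)$. Then $Q\cap A$ is an admissible prime of $A$ which contains $G$, so $P\cap A\subseteq Q$.

Suppose first that $\sigma^ig\notin Q$ for all $i\ge0$. Since $Q$ is admissible, $\tau h'\notin Q$ for all $\tau\in\Sigma^*$. So $P\subseteq Q$ by Proposition \ref{tower}.

Otherwise let $m\ge0$ be the least integer with $\sigma^mg\in Q$, and put $Q_j=\sigma^{-j}(Q)$. Each $Q_j$ is an admissible prime containing $Q$, so $Q_j\in V(E)$. We have $g\in Q_m$, and therefore $P\subseteq Q_m$ by the choice of $F_g$. Suppose that $0\le j<m$ and $P\subseteq Q_{j+1}$. Then
\[
\sigma^{-1}(P)=P\subseteq Q_{j+1}=\sigma^{-1}(Q_j).
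\]
The minimality of $m$ gives $g\notin Q_j$, and hence $h\notin Q_j$. By \eqref{step}, $P\subseteq Q_j$. Descending induction on $j$ now gives $P\subseteq Q_0=Q$. Thus $E$ is a basis of $P$.

In both cases we have a contradiction to the choice of $P$.
\end{proof}

\subsection{Algebras over fields with several operators}

\begin{corollary}\label{fields}
Let $k$ be a field with commuting operators $\Delta\cup T\cup\{\sigma\}$, where $\sigma$ is an automorphism of $k$, and $\operatorname{char}k=0$ if $\Delta\ne\emptyset$. Then $k\{y_1,\dots,y_d\}$ satisfies the ascending chain condition for closed ideals, and each closed ideal is an intersection of finitely many admissible primes.
\end{corollary}

\begin{proof}
A field has the basis property. Apply Theorem \ref{basis} and Lemma \ref{acc}.
\end{proof}

The classical basis theorems for several operators \cite{Cohn70,Lev08} treat ideals which are reflexive for all the endomorphisms. Corollary \ref{fields} removes this requirement for one endomorphism. By Proposition \ref{two} below, it cannot be removed for two.

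\section{On radical mixed ideals of finitely generated difference algebras}

The theorem of Ritt and Raudenbush \cite{RR} underlies the theory of difference varieties developed in \cite{Cohn65,Lev08}. Hrushovski's difference schemes \cite{Hru} are built from well-mixed rings, and this led him to ask for the chain condition for radical mixed ideals. He proved it under additional assumptions on the algebra \cite[Section 4.6]{Hru}.

Levin \cite{Lev15} constructed an infinite ascending chain of mixed ideals in a ring of difference polynomials, so the restriction to radical ideals is necessary. Wang proved the chain condition for radical mixed ideals generated by monomials \cite{Wang17} and by binomials \cite{Wang18}. Wibmer \cite{Wib} considered the related conjecture that only finitely many minimal primes of a finitely generated difference algebra over a field are $\sigma$-ideals, and he proved it for coordinate rings of affine difference algebraic groups. The results below place no restriction on the generators of the ideals or on the algebra. Throughout this section $\Delta=T=\emptyset$.

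\subsection{The ascending chain condition}

\begin{theorem}\label{main}
Let $A$ be a Noetherian $\sigma$-ring such that $\sigma:A\to A$ is flat. Then every finitely generated difference algebra over $A$ satisfies the ascending chain condition for radical mixed ideals. In particular, this holds if $A=\mathbb Z$ or if $A$ is any difference field.
\end{theorem}

\begin{proof}
The chain condition passes to quotients by $\sigma$-ideals, so it suffices to consider $R=A\{y_1,\dots,y_d\}$. Put $\tilde R=\tilde A\{y_1,\dots,y_d\}$, with $\tilde A$ as in Lemma \ref{lift}. By Lemma \ref{lift}(i) and Theorem \ref{basis}, the ring $\tilde R$ has the basis property.

Let $I_1\subseteq I_2\subseteq\cdots$ be radical mixed ideals of $R$. By Lemma \ref{acc}(i), the descending chain of sets $V(I_n\tilde R)$ stabilises. By Lemma \ref{lift}(ii), $V(I_n)$ is the set of contractions of the members of $V(I_n\tilde R)$. So the sets $V(I_n)$ stabilise as well. By Lemma \ref{radmix}, $I_n$ is the intersection of the members of $V(I_n)$, and the chain of ideals stabilises.

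The last assertion holds because the identity map of $\mathbb Z$ and all endomorphisms of fields are flat.
\end{proof}

\begin{corollary}\label{components}
Let $A$ be as in Theorem \ref{main}, and let $R$ be a finitely generated difference algebra over $A$. Then:

(i) every radical mixed ideal of $R$ is an intersection of finitely many prime $\sigma$-ideals;

(ii) only finitely many minimal prime ideals of $R$ are $\sigma$-ideals;

(iii) every system of equations $S\subseteq A\{y_1,\dots,y_d\}$ has a finite subsystem with the same solutions in every difference algebra over $A$ which is an integral domain.
\end{corollary}

\begin{proof}
(i) This follows from Theorem \ref{main} and Lemmas \ref{radmix} and \ref{acc}(ii).

(ii) By (i), the intersection of all prime $\sigma$-ideals of $R$ equals $P_1\cap\dots\cap P_n$ for some prime $\sigma$-ideals $P_i$. Every prime $\sigma$-ideal contains some $P_i$. If it is a minimal prime of $R$ then it equals that $P_i$.

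(iii) The ideal generated by $S$ has a basis, and this basis lies in the ideal generated by a finite set $S_0\subseteq S$. So $V(S_0)=V(S)$. The kernel of evaluation at a solution of $S_0$ in a domain belongs to $V(S_0)$, and therefore it contains $S$.
\end{proof}

\subsection{Limits of the theorem}

For a ring with two commuting endomorphisms, we call an ideal mixed if it satisfies \eqref{mixed} for each of them. Every prime ideal which is mapped into itself by both endomorphisms is radical and mixed. The next proposition shows that Theorem \ref{main} and Corollary \ref{components}(ii) both fail in this setting.

\begin{proposition}\label{two}
Let $k$ be a field with commuting endomorphisms $\sigma_1,\sigma_2$. Let $R=k[y_{i,j}\mid i,j\ge0]$, where $\sigma_1y_{i,j}=y_{i+1,j}$ and $\sigma_2y_{i,j}=y_{i,j+1}$. Call an ideal of $R$ stable if both endomorphisms map it into itself. Then:

(i) $R$ has an infinite strictly ascending chain of stable prime ideals;

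(ii) $R$ has a stable ideal over which there are infinitely many minimal primes, all of them stable.
\end{proposition}

\begin{proof}
Let $J$ be the stable ideal generated by the $y_{i,j}$ with $i,j\ge1$. For $n\ge1$ put
\[
q_n=y_{2n,0}\,y_{0,2n}-y_{2n+1,0}\,y_{0,2n+1}.
\]
Then $\sigma_1q_n$ and $\sigma_2q_n$ lie in $J$. For a set $X$ of positive integers let $P_X$ be the ideal generated by $J$ and the $q_n$ with $n\in X$. This ideal is stable.

The $q_n$ involve pairwise disjoint sets of variables, none of which lies in $J$. So $R/P_X$ is a tensor product over $k$ of a polynomial ring and copies of the geometrically integral algebra $k[a,b,c,d]/(ab-cd)$. Hence $P_X$ is prime, and $q_n\in P_X$ only if $n\in X$. The sets $X=\{1,\dots,n\}$ give (i).

For (ii), let $I$ be the stable ideal generated by $J$ and the products $q_mq_n$ with $m\ne n$. A prime which contains $I$ contains all the $q_n$ with at most one exception. Hence the minimal primes over $I$ are the pairwise incomparable ideals $P_X$, where $X$ omits exactly one positive integer.
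\end{proof}

The chain condition for perfect ideals passes from any $\sigma$-ring $A$ to $A\{y\}$; see \cite{Cohn65,Lev08}. For radical mixed ideals some further hypothesis on $A$, such as those of Theorems \ref{basis} and \ref{main}, is necessary.

\begin{proposition}\label{base}
There is a $\sigma$-ring $A$ with exactly two prime ideals such that $A\{y\}$ has an infinite strictly ascending chain of prime $\sigma$-ideals.
\end{proposition}

\begin{proof}
Let $k$ be a field, and let $K=k(c_0,c_1,\dots)$, where the $c_i$ are algebraically independent. Put $\mathfrak m=xK[[x]]$ and $A=k+\mathfrak m$, and let $\sigma$ send a series in $A$ to its constant term. The elements of $A\setminus\mathfrak m$ are units. A nonzero element of order $r$ divides in $A$ the $(r+1)$-th power of every element of $\mathfrak m$. So the only primes of $A$ are $0$ and $\mathfrak m$.

Write $y_i=\sigma^iy$. Let $P_n$ be the kernel of the homomorphism of $A$-algebras
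\[
A\{y\}\longrightarrow K[[x]][y_i\mid i>n]
\]
which sends $y_i$ to $c_i$ for $i\le n$ and fixes the other variables. Then $P_n$ is prime and $P_n\subseteq P_{n+1}$. The inclusion is strict, because $xy_{n+1}-xc_{n+1}\in P_{n+1}\setminus P_n$.

Let $f\in P_n$, and let $\bar f\in k[y_0,y_1,\dots]$ be its reduction modulo $\mathfrak m$. Then $\bar f(c_0,\dots,c_n,y_{n+1},\dots)=0$, so $\bar f=0$. Thus all the coefficients of $f$ lie in $\mathfrak m$, and $\sigma(f)=0$. Hence $P_n$ is a $\sigma$-ideal.
\end{proof}

\end{document}
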